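\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmM0}{Theorem M0}
\newtheorem*{thmM1}{Theorem M1}
\newtheorem*{thmM2}{Theorem M2}
\newtheorem*{thmM3}{Theorem M3}
\newtheorem*{thmM4}{Theorem M4}
\def\ub{{\underline u}}\def\Cb{\underline C}\def\Nb{{\underline N}}
\def\chib{{\underline\chi}}\def\etab{{\underline\eta}}\def\omb{{\underline\omega}}
\def\bb{{\underline\beta}}\def\ab{{\underline\alpha}}\def\bu{{\underline b}}
\def\hch{{\widehat\chi}}\def\hchb{{\widehat{\underline\chi}}}
\def\les{\lesssim}\def\ep{\epsilon}\def\ve{\varepsilon}\def\de{\delta}
\def\Ga{\Gamma}\def\ga{\gamma}\def\Om{\Omega}\def\om{\omega}\def\la{\lambda}
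\def\Si{\Sigma}\def\vt{\vartheta}\def\nab{\nabla}\def\pr{\partial}
\def\dk{\mathfrak d}\def\mk{\mathfrak m}\def\g{\mathbf g}\def\D{\mathbf D}
\def\E{\mathbf E}\def\G{\mathbf G}\def\J{\mathbf J}\def\e{\mathbf e}\def\A{\mathbf a}
\def\OO{\mathcal O}\def\RR{\mathcal R}\def\MM{\mathcal M}\def\DD{\mathcal D}
\def\VV{\mathcal V}\def\Rk{\mathfrak R}\def\uh{{\widehat u}}\def\xh{{\widehat x}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wc}[1]{(#1)^{\vee}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{Kerr stability in external regions without elliptic estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caciotta and Nicol\`o \cite{CN} proved that Kerr is stable outside a distant outgoing null cone. Shen \cite{Shen} lowered the regularity and extended the result to every decay rate $s>3$. We give a shorter proof of Shen's theorem, with the same hypotheses and conclusions. The solution is built in the double null foliation of the initial data, using one energy identity and one Gronwall argument in the variable $|u|/r$. The foliation is normalized at null infinity only afterwards, by ordinary differential equations. We use no elliptic estimate, mass aspect function or Teukolsky equation, and all $s>3$ are treated together.

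\medskip\noindent\textbf{Keywords.} Kerr stability, external region, double null foliation, ghost weight, peeling.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Einstein vacuum equations and the Cauchy problem}
We study Lorentzian $4$--manifolds $(\MM,\g)$ with $\mathbf{Ric}(\g)=0$. Smooth data satisfying the constraint equations have a maximal globally hyperbolic development, unique up to isometry \cite{CB,CBG}. The Kerr metrics $\g_{a,M}$, $|a|\le M$, are stationary solutions.

For a perturbation of Kerr, the \emph{external region} is the future domain of dependence of the complement of a ball of radius $R_0\gg M$. It contains a piece of null infinity, and its outgoing cones supply data for the analysis near the black hole in \cite{KS}. For the stability problem in the full subextremal range, see \cite{Hintz26,Szeftel}.

\subsection{Previous works on stability in external regions}
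Let the metric of the data differ from the background by $O(r^{-\frac{s-1}2})$. After the work of Christodoulou and Klainerman \cite{CK}, Klainerman and Nicol\`o \cite{KN} treated the external region of Minkowski space for $s=4$ in a double null foliation. Caciotta and Nicol\`o \cite{CN} treated Kerr for $s>7$. Shen obtained all $s>3$ with fewer derivatives, for Minkowski in \cite{ShenMink} and for Kerr in \cite{Shen}. In these four works the outgoing optical function is normalized on a last slice, which is part of the bootstrap.

Other gauges have been used near spacelike infinity by Hintz \cite{Hintz}, Kadar and Kehrberger \cite{KK} and N\"utzi \cite{Nutzi}. Luk, Oh and Warnick \cite{LOW} gave a concise proof of Minkowski stability in Newman--Unti gauge, based on the Teukolsky equation and transport equations, for data with thirty derivatives. To our knowledge, \cite{Shen} is the only earlier proof of the theorem below at its stated regularity.

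\subsection{Rough version of the main theorem}
\begin{theorem}[Shen \cite{Shen}, first version]\label{rough}
Let $s>3$ and $|a|\le M\ll R_0$. Consider data outside the ball of radius $R_0$ that are $\ep_0$--close to Kerr, at the rate $s$, up to two derivatives of curvature. If $\ep_0$ is small, their development carries a double null foliation with complete outgoing cones. The metric, Ricci coefficients and curvature of this foliation differ from those of Kerr by $O(\ep_0)$ in weighted norms.
\end{theorem}

The precise statement is Theorem \ref{main}. Our proof differs from that of \cite{Shen} in four ways.
\begin{enumerate}
\item We continue the foliation in which the data are given. The existence proof then needs no last slice and no comparison of two foliations.
\item The quantity $\tau=|u|/r$ is bounded and decreases along both null directions. We use it as a time function. The factor $e^{\Lambda\sqrt\tau}$ absorbs the lower order terms in all four Bianchi pairs at once, for all $s>3$.
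\item The hypotheses of \cite{Shen} contain two derivatives of curvature, of which that proof propagates one. We propagate both. Transport equations then control every Ricci coefficient, and peeling follows by integrating a Bianchi equation.
\item The stated decay requires an optical function normalized at null infinity. We construct it once the spacetime is known. This is a problem of ordinary differential equations at a single scale of $|u|$.
\end{enumerate}

Several ingredients are borrowed. The $r^p$ weights are those of Dafermos and Rodnianski \cite{DR}, applied to Bianchi pairs as in \cite{ShenMink,Shen}. Differentiating before subtracting the Kerr values is taken from \cite{Shen}. Closing the Ricci estimates by transport alone is familiar from \cite{Luk,DHR}, and \cite{LZ} reaches null infinity in a foliation fixed by the data. The exponential factor is a ghost weight in the sense of Alinhac \cite{Alinhac}. Variables like $\tau$ go back to Friedrich \cite{Friedrich} and are central in \cite{HV,Hintz}.

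\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{prelim} contains the equations and their normalized form.
\item Section \ref{mainsec} states the main theorem and reduces it to Theorems M0--M4.
\item Sections \ref{curv} and \ref{ricci} estimate the curvature and the Ricci coefficients.
\item Section \ref{init} treats the initial data and the extension of the solution.
\item Section \ref{infinity} constructs the final foliation.
\end{itemize}

\section{Preliminaries}\label{prelim}
\subsection{Geometric set-up}
\subsubsection{Double null foliation}
For a null frame with $\g(e_3,e_4)=-2$ we use the notation of \cite{CK}:
\begin{gather*}
\chi_{AB}=\g(\D_Ae_4,e_B),\qquad \eta_A=\tfrac12\g(\D_3e_4,e_A),\qquad \xi_A=\tfrac12\g(\D_4e_4,e_A),\\
\om=\tfrac14\g(\D_4e_4,e_3),\qquad \zeta_A=\tfrac12\g(\D_Ae_4,e_3).
\end{gather*}
Underlining exchanges $3$ and $4$, a hat on $\chi$ or $\chib$ denotes the traceless part, and $\nab,\nab_3,\nab_4$ are the horizontal covariant derivatives. We list the null curvature components as
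\[
(\Psi_0,\dots,\Psi_4)=\big(\alpha/\sqrt2,\ \beta,\ (\rho,\sigma),\ \bb,\ \ab/\sqrt2\big),\qquad \Psi_{-1}=\Psi_5=0.
\]
Let $u,\ub$ be optical functions whose level sets $C_u,\Cb_\ub$ meet in spheres $S$. In angular coordinates $x$ that are constant along the generators of $C_u$,
\[
\g=-4\Om^2du\,d\ub+\ga_{AB}(dx^A-\bu^Adu)(dx^B-\bu^Bdu).
\]
Put $N=\pr_\ub$ and $\Nb=\pr_u+\bu$. The theorem is stated in the \emph{symmetric frame} $e_3=\Nb/\Om$, $e_4=N/\Om$. The proof uses the \emph{affine frame}
\[
e_3=-\grad\ub=\frac{\Nb}{2\Om^2},\qquad e_4=2N.
\]
Passing from the first to the second multiplies $\chi,\chib,\om,\Psi_k$ by $2\Om,(2\Om)^{-1},4\Om,(2\Om)^{2-k}$, and leaves $\eta,\etab$ unchanged.

\subsubsection{Geometry of Kerr spacetime}
We use the following facts from \cite{PI}, \cite[Appendix A]{DL} and \cite{CN}. For $r_*=(\ub-u)/2\ge R_0\gg M$, Kerr has a double null form independent of $u+\ub$. With the usual choice of the additive constant in $r_*$, its area radius $r=r(r_*)$ satisfies $|r/r_*-1|\le\frac1{10}$. Write $H=O^p_q$ if all derivatives $\nab,\nab_3,\nab_4$ of $H$ of order $l\ge0$ are $O(M^pr^{-q-l})$. Then $r^{-2}\ga$ is uniformly close to the round metric, with bounded angular derivatives, and
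\begin{equation}\label{kerr}
\begin{gathered}
\tfrac{dr}{dr_*}-1,\ 2\Om-1=O^1_1,\qquad \bu=O^2_2,\qquad \tr\chi-\tfrac2r,\ \tr\chib+\tfrac2r,\ \om,\ \omb=O^1_2,\\
\hch,\hchb,\eta,\etab=O^2_3,\qquad \Psi_2=O^1_3,\qquad \Psi_1,\Psi_3=O^2_4,\qquad \Psi_0,\Psi_4=O^3_5.
\end{gathered}
\end{equation}
In any spacetime, $r$ denotes this function of $(u,\ub)$. It will be comparable to the true area radius. Given a double null foliation with angular coordinates, $\check H$ is $H$ minus the Kerr tensor with the same coordinate values.

\subsubsection{Initial layer region}
The data are smooth and are given on $\Si_0=\{w\ge R_0\}\simeq[R_0,\infty)\times\mathbb S^2$. The optical functions with $u=-w$ and $\ub=w$ on $\Si_0$ foliate an initial layer $\{u\le-R_0,\ 0\le u+\ub\le2\de_0\}$. We keep the names $u,\ub$ for their continuation, and call it the \emph{forward foliation}. In the proof we rescale so that $R_0=1$.

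\subsection{Null structure and Bianchi equations}
The equations of this subsection are the standard ones of \cite{CK,KN}; see \cite{GKS} for non-integrable frames. The symbol $*$ denotes a contraction with constant coefficients.

Call a frame \emph{admissible} if $e_3=-\grad\ub$ and $\xi=0$. It need not be tangent to spheres. In such a frame $\underline\xi=\omb=0$, $\zeta=-\etab$, and
\begin{equation}\label{structure}
\begin{aligned}
\nab_3\chib&=-\chib\cdot\chib-\ab, & \nab_4\chi&=-\chi\cdot\chi-2\om\chi-\alpha,\\
\nab_3\etab&=\chib\cdot(\eta-\etab)+\bb, & \nab_4\eta&=(\etab-\eta)\cdot\chi-\beta,\\
\nab_3\om&=\rho+|\etab|^2-2\eta\cdot\etab,\quad & \nab_3\chi&=2\nab\eta+2\eta\otimes\eta-\chib\cdot\chi+\Psi_2*\ga .
\end{aligned}
\end{equation}
The commutators are
\begin{equation}\label{comm}
\begin{aligned}
[\nab_4,\nab]&=-\chi\cdot\nab+(\beta+\chi*\etab)*,\\
[\nab_3,\nab]&=(\eta+\etab)\nab_3-\chib\cdot\nab+(\bb+\chib*\eta)*,\\
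[\nab_4,\nab_3]&=2\om\nab_3+2(\etab-\eta)\cdot\nab+(\sigma+\eta*\etab)*.
\end{aligned}
\end{equation}
The last terms are the curvature of the horizontal connection, and vanish on scalars.

In the affine frame of a double null foliation we also have $e_4\log\Om=-\om$, $2\nab\log\Om=\eta+\etab$, and, with $\mathbf K$ the Gauss curvature,
\begin{equation}\label{codazzi}
\beta=\nab*\chi+\chi*\etab,\quad \bb=\nab*\chib+\chib*\etab,\quad \sigma=\nab*\eta+\chi*\chib,\quad \mathbf K=-\rho+\chi*\chib .
\end{equation}
For $0\le k\le3$ the Bianchi equations read
\begin{equation}\label{bianchi}
\begin{aligned}
\nab_3\Psi_k+\tfrac{k+1}2\tr\chib\,\Psi_k&=\DD\Psi_{k+1}+(\eta,\etab)*\Psi_{k+1}+\hch*\Psi_{k+2},\\
\nab_4\Psi_{k+1}+\tfrac{4-k}2\tr\chi\,\Psi_{k+1}&=-\DD^*\Psi_k+\om*\Psi_{k+1}+\etab*\Psi_k+\hchb*\Psi_{k-1}.
\end{aligned}
\end{equation}
Here $\DD=-\sqrt2d_2^*,\,-d_1^*,\,-d_1,\,-\sqrt2d_2$ in terms of the Hodge operators of \cite{CK}, and the sign of $\sigma$ is reversed for $k=1$. We only use that $\DD=c^A\nab_A$, where $c$ is parallel and $|v_Ac^A\phi|=|v||\phi|$, and that $\DD^*$ is its formal adjoint.

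\subsection{The normalized equations}
We work in the affine frame of the forward foliation. Set
\[
U=|u|,\quad \tau=\frac Ur,\quad \mu=\frac MU,\qquad Z=r\nab,\quad Z_3=U\nab_{\Nb},\quad Z_4=\frac{r^2}U\nab_4 .
\]
For $1\le U\le\ub$ we have $r\sim\ub$, $\tau\le\frac{10}9$, and
\begin{equation}\label{time}
Z_3\log\tau=-1+O(\tau)\le-\tfrac13,\qquad -2\le Z_4\tau\le-\tfrac12 .
\end{equation}
The unknowns are $\psi_k=U^2\tau^{k-5}\Psi_k$ and the list $\Ga$ consisting of
\begin{gather*}
\Ga_\Om=2\Om-1,\qquad \Ga_\eta=r\eta,\qquad \Ga_\hchb=r\hchb,\\
(\Ga_\chi,\Ga_{\tr\chib},\Ga_\etab,\Ga_\om)=\frac{r^2}U\Big(\chi-\frac\ga r,\ \tr\chib+\frac2r,\ \etab,\ \om\Big).
\end{gather*}
By \eqref{kerr}, their Kerr values are $O(\mu)$, together with all $Z$ and $Z_3$ derivatives.

The letter $P$ denotes any polynomial in $\Ga$ whose coefficients are functions of $(u,\ub)$ determined by Kerr, bounded together with their $U\pr_u$ derivatives. We display the arguments when only some of them occur; $P_0$ has none. The symbol $(ZP)$ stands for sums $P+P\cdot ZP$.

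\begin{lemma}\label{normalized}
The Ricci coefficients satisfy $Z\Om=P$ and
\begin{equation}\label{out}
Z_4\Ga_\Om=P,\qquad Z_4\Ga_\eta=P-\tau\psi_1,\qquad Z_4\Ga_\chi=P+\tau^{-1}(P_0-2\Ga_\om)\ga-\sqrt2\,\tau\psi_0,
\end{equation}
\begin{equation}\label{in}
\begin{aligned}
Z_3\Ga_\hchb&=\tau P+P\psi_4, & Z_3\Ga_{\tr\chib}&=\Ga_{\tr\chib}+\tau P+P(\Ga_\Om,\Ga_\hchb),\\
Z_3\Ga_\om&=\Ga_\om+\tau P+\tau P\psi_2,\quad & Z_3\Ga_\etab&=\Ga_\etab+\tau P+P(\Ga_\Om,\Ga_\eta,\Ga_\hchb)+P\psi_3 .
\end{aligned}
\end{equation}
The curvature satisfies
\begin{align}
Z_3\psi_k&=(3-k)\psi_k+2\Om^2r\DD\psi_{k+1}+P\cdot(\tau\psi_k,\psi_{k+1},\psi_{k+2}),\label{B3}\\
Z_4\psi_{k+1}&=-r\DD^*\psi_k+P\cdot(\psi_{k+1},\psi_k,\tau\psi_{k-1}).\label{B4}
\end{align}
Moreover,
\begin{equation}\label{Zcomm}
\begin{aligned}
[Z_4,Z]&=PZ+(ZP), & [Z_3,Z]&=\tau PZ+\tau(ZP),\\
[Z_4,Z_3]&=P_0Z_4+PZ+(ZP),\quad & [Z,Z]&=(P+\tau\psi_2)* .
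\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Substitute $r\chi=\ga+\tau\Ga_\chi$ and $r\chib=-\ga+\Ga_\hchb+\frac\tau2\Ga_{\tr\chib}\ga$ in \eqref{structure} and \eqref{bianchi}. Use
\[
Z_3U=-U,\qquad Z_3r=\tau P_0r,\qquad e_4r=1+\tau P_0 .
\]
In the $\nab_4$ equations, the powers of $r$ in $\Ga_\eta,\Ga_\chi,\psi_{k+1}$ cancel the terms $\eta/r$, $2(\chi-\ga/r)/r$ and $(4-k)\Psi_{k+1}/r$. In the $\nab_3$ equations no cancellation is needed, since $U\chib=\tau P$. For \eqref{Zcomm}, insert \eqref{codazzi} in \eqref{comm}. The factor $2\Om^2$ in $\Nb$ removes the terms $(\eta+\etab)\nab_3$ and $2\om\nab_3$.
\end{proof}

\subsection{Linearization procedure}
Define $\vt\in\mathbb S^2\subset\mathbb R^3$ by $\Nb\vt=0$ and $\vt=x$ on $\Si_0$, both in $\MM$ and in Kerr. In Kerr, $x-\vt=O(M^2/r^2)$, together with its weighted derivatives. Let $\Phi$ identify points with equal $(u,\ub,\vt)$. In these coordinates $\Nb=\pr_u$.

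We identify the two horizontal bundles isometrically. On $\Si_0$ we use the positive square root relating the two metrics, and we extend by parallel transport along $\Nb$. For any expression $H$, let $H_K$ be the same expression computed in Kerr, and put
\[
\de H=H-H_K .
\]
Thus $\de(ZH)=ZH-Z_KH_K$, which is not $Z\de H$.

Let $\e=Z\vt$ and $b=N\vt$. The two horizontal connections differ by a real $1$--form $\A$ times the rotation by a right angle, and $\A(\pr_u)=0$. Put
\[
\mk=\tau^{-1}\sup_S\big(|\de\e|+r|\de b|+|\A(\pr_\vt)|+r|\A(\pr_\ub)|\big).
\]
For a Kerr tensor $H$ and $\mk\le1$, the definitions give $Z_3H=Z_{3,K}H$ and
\begin{equation}\label{opdiff}
\tau^{-1}|(Z-Z_K)H|+|(Z_4-Z_{4,K})H|\les\mk\,(|H|+|Z_KH|).
\end{equation}

Let $\|H\|_p=(r^{-2}\int_S|H|^p)^{1/p}$. We commute with five words, and measure differences by
\[
Z^I\in\{1,\ Z,\ Z_3,\ ZZ,\ ZZ_3\},\qquad \nn H=\sum_I\|\de(Z^IH)\|_2,\qquad n_k=\nn{\psi_k}.
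\]
The word $Z_3Z_3$ is left out because the hypotheses do not control it. We write $\dk$ for either $Z$ or $Z_3$.

\subsection{Sobolev and evolution lemmas}
Assume that $\mk$ is small and $\Ga$ is bounded. Then $r^{-2}\ga$ is uniformly equivalent to the round metric in $\vt$. Hence
\[
\|H\|_4\les\|H\|_2+\|ZH\|_2,\qquad \|H\|_\infty\les\|H\|_4+\|ZH\|_4 .
\]
For an interval $J$ of values of $u$ on a cone $\Cb_\ub$, put $\|H\|_{4,J}=\big\|\sup_{u\in J}|H|\big\|_{L^4(d\vt)}$. This controls the $L^4$ norm on every section of the cone over $J$.

\begin{lemma}\label{trace}
For any $u_1\in J$,
\[
\|H\|_{4,J}^2\les\|H(u_1)\|_4^2+\int_J\big(\|H\|_2^2+\|ZH\|_2^2+\|Z_3H\|_2^2\big)\frac{du}U .
\]
\end{lemma}
\begin{proof}
Integrating $\pr_u|H|^4$ gives $\|H\|^4_{4,J}\les\|H(u_1)\|_4^4+\int_J\|H\|_6^3\|Z_3H\|_2\,du/U$. The embedding $W^{1,1}(S)\subset L^2(S)$, applied to $|H|^3$, gives $\|H\|_6^3\les\|H\|_4^2(\|H\|_2+\|ZH\|_2)$. Divide by $\|H\|^2_{4,J}$.
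\end{proof}

\begin{lemma}\label{evol}
If $Z_3H=jH+\tau PH+B$, then along each generator of $\Cb_\ub$, parametrized by $t=|u|$,
\[
U^j|H|\les\ub^j|H|_{\Si_0}+\int_U^\ub t^{j-1}|B|\,dt .
\]
If $Z_4H=B$, then $\|H\|_2\les\|H\|_{2}\big|_{\Si_0}+\int\|B\|_2\,d\tau$ along $C_u$.
\end{lemma}
\begin{proof}
Use Gronwall's inequality and \eqref{time}. In the first case, $\int\tau\,dt/t\les1$. In the second, the logarithmic $Z_4$ derivative of $r^{-2}$ times the area element is of the form $P$.
\end{proof}

\section{Main theorem}\label{mainsec}
\subsection{Fundamental norms}
The norms of this subsection use the symmetric frame.

\subsubsection{Initial data}
In the initial layer, let $\check\Ga_{(0)}$ be the list of the checked values of $\tr\chi,\tr\chib,\hch,\hchb,\eta,\etab,\om,\omb$, together with $r^{-1}(\check\Om,\check\ga,\check\in,\check\bu)$, where $\in$ is the area form. Put
\[
\OO_{(0)}=\sup_Sr^{\frac{s+1}2}\|(r\nab)^{\le2}\check\Ga_{(0)}\|_4,\qquad
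\Rk_{(0)}^2=\sum_{k=0}^4\int_{\Si_0}r^s\big|(r\nab,r\nab_3,r\nab_4)^{\le2}\check\Psi_k\big|^2 .
\]

\subsubsection{Ricci coefficients and metric components}
For a double null foliation with angular coordinates, let
\begin{align*}
\check\Ga_g&=\big\{\wc{\Om\tr\chi},\ \wc{\Om\tr\chib},\ \wc\hch,\ \check\eta,\ \check\etab,\ \wc{\Om\om},\ \nab\check\Om,\ r^{-1}(\check\Om,\check\ga,\check\in,\check\bu)\big\},\\
\check\Ga_b&=\big\{\wc\hchb,\ \wc{\Om\omb}\big\}.
\end{align*}
Let $\check{\mathsf J},\check{\mathsf L},\check{\underline{\mathsf J}}$ be the differences with Kerr of the Christoffel symbols $\mathbf\Ga^B_{\ub A},\mathbf\Ga^C_{AB},\mathbf\Ga^B_{uA}$ of $\g$. Put
\[
\OO=\sup_S\Big(r^2U^{\frac{s-3}2}\big\|(r\nab)^{\le1}\check\Ga_g,\check{\mathsf J},\check{\mathsf L}\big\|_4+rU^{\frac{s-1}2}\big\|(r\nab)^{\le1}\check\Ga_b,\check{\underline{\mathsf J}}\big\|_4\Big).
\]

\subsubsection{Curvature components}
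Put
\[
p_k=\min(s,6-2k),\qquad h_k^2=\int_1^{4/\tau}t^{6-2k-s}dt,\qquad s_0=\min(s,\tfrac{29}4).
\]
We define $\RR=\RR_C+\RR_S+\RR_\alpha$ by
\begin{align*}
\RR_C^2&=\sum_{k=0}^3\Big(\sup_u\int_{C_u}r^{p_k}U^{s-p_k}|(r\nab)^{\le1}\check\Psi_k|^2+\sup_\ub\int_{\Cb_\ub}r^{p_k}U^{s-p_k}|(r\nab)^{\le1}\check\Psi_{k+1}|^2\Big),\\
\RR_S&=\sum_{k=0}^4\sup_S\,h_k^{-1}r^{5-k}U^{\frac{s-7}2+k}\|\check\Psi_k\|_4,\\
\RR_\alpha^2&=\sup_{u_1,\ub}|u_1|^{s-s_0}\int_{\Cb_\ub\cap\{u\le u_1\}}r^{s_0}|(r\nab)^{\le1}\check\alpha|^2 .
\end{align*}
Only the parts of spheres and cones in the future of $\Si_0$ are counted.

\begin{remark}
The norms $\OO_{(0)},\Rk_{(0)},\OO$ are those of \cite{Shen}, where $L^4$ dominates the range $L^p$, $2\le p\le4$. There $\RR$ is defined separately for $3<s<4$, $4\le s\le6$ and $s>6$. Our norm dominates all three versions. The $p_k$ are the same powers, and we keep the weight in $U$ inside the integrals. On spheres, $\RR_S$ gives
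\[
\|\check\Psi_k\|_4\les r^{k-5}U^{\frac{7-s}2-k}\quad\text{if }s>7-2k,\qquad \|\check\Psi_k\|_4\les r^{-\frac{s+3}2}\quad\text{if }s<7-2k,
\]
with a loss of $\sqrt{\log(4/\tau)}$ if $s=7-2k$. For $s>7$ these are the peeling rates.
\end{remark}

\subsection{Statement}
\begin{theorem}[Main theorem, second version]\label{main}
For every $s>3$ there are $c,C>0$ with the following property. Assume that
\[
|a|\le M\le cR_0,\qquad 0<\ep_0\le cR_0^{\frac{s-1}2},\qquad \OO_{(0)}\le\ep_0,\qquad \Rk_{(0)}\le\ep_0 .
\]
Then the vacuum development of the initial layer extends, uniquely, to the whole region $\MM=\{u\le-R_0,\ u+\ub\ge0\}$ of the forward foliation. There are an optical function $\uh$ and angular coordinates $\xh$ such that, with $u_0=-R_0-C\ep_0R_0^{\frac{3-s}2}$:
\begin{enumerate}
\item $(\uh,\ub)$ is a double null foliation of $\{\uh\le u_0\}\subset\MM$, and its outgoing cones are future complete;
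\item its norms satisfy $\OO+\RR\le C\ep_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The smallness conditions follow from those of \cite{Shen}. A cone normalized at infinity need not pass through $\pr\Si_0$, which explains the margin in $u_0$. Adding one constant to both $\uh$ and $\ub$ is an isometry of Kerr, so the last cone can be relabelled $-R_0$ as in \cite{Shen}. The metric is smooth, while the final foliation has the finite regularity expressed by $\OO$.
\end{remark}

All norms scale in the same way, so we take $R_0=1$. Implicit constants depend only on $s$. We fix a small $c_0$ and then take $c\ll c_0$.

\subsection{Intermediate results}
Put
\[
d_k=3-k-\tfrac{p_k}2=\max(0,3-k-\tfrac s2),\qquad \nu=\tfrac14\min(1,s-3).
\]
Since $s>3$,
\begin{equation}\label{dk}
d_0<\tfrac32,\qquad d_1<\tfrac12,\qquad d_2=d_3=0,\qquad d_k\le d_{k-1}\le d_k+1 .
\end{equation}
On $\VV_T=\{u\le-1,\ \ub\le\ub_*,\ 0\le u+\ub\le T\}$ we define
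\begin{align*}
\E^2&=\sum_{k=0}^3\Big(\sup_u\int U^{s-2}\tau^{2+2d_k}n_k^2\,d\ub+\sup_\ub\int U^{s-2}\tau^{2d_k}n_{k+1}^2\,du\Big),\\
\G&=\sup_SU^{\frac{s-1}2}\big(\nn\Ga+\tau^{-\nu}\nn{\Ga_\om}+\mk\big).
\end{align*}
The weights in $\E$ are those of $\RR_C$, written for $\psi_k$. Along $C_u$ we have $|d\tau|\sim\tau^2d\ub/U$.

\begin{thmM0}
On $\Si_0$,
\[
\nn\Ga+\mk+\|\de(Z\e)\|_4+\|\de(Z^{\le1}\psi_k)\|_4\les\ep_0U^{-\frac{s-1}2},\qquad \int U^{s-2}n_k^2\,dU\les\ep_0^2 .
\]
\end{thmM0}
\begin{thmM1}
If $\E+\G\le c_0$ on $\VV_T$, then $\E\les\ep_0+M(\E+\G)$.
\end{thmM1}
\begin{thmM2}
If $\E+\G\le c_0$ on $\VV_T$, then $\G\les\ep_0+\E+M\G$.
\end{thmM2}
\begin{thmM3}
Let $T<\ub_*-1$. A smooth solution with $\E+\G\le c_0$ on every $\VV_{T'}$, $T'<T$, extends smoothly with its forward foliation to $\VV_{T''}$ for some $T''>T$.
\end{thmM3}
\begin{thmM4}
If $\E+\G\les\ep_0$ on all of $\MM$, then conclusions 1 and 2 of Theorem \ref{main} hold.
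\end{thmM4}

\subsection{Proof of the main theorem}
Fix $\ub_*$. By Theorem M0, $\E+\G\le c_0$ for small $T$. As long as this holds, Theorems M1 and M2 and the smallness of $M$ give $\E+\G\le C\ep_0\le c_0/2$. By Theorem M3 and continuity, the solution exists with this bound for all $T<\ub_*-1$. Since $\ub_*$ is arbitrary, uniqueness in the Cauchy problem gives a solution on $\MM$ with $\E+\G\les\ep_0$. Now apply Theorem M4.\qed

\section{Curvature estimates (Theorem M1)}\label{curv}
In this section and the next, $\E+\G\le c_0$ and $\ve=(\ep_0+\E+\G)U^{-\frac{s-1}2}$.

\subsection{Product estimates}
By \eqref{opdiff}, $Z\de H=\de(ZH)+O(\mu\tau\ve)$ when $H$ is $\Ga$, $\psi_k$ or one of their derivatives. The Sobolev inequalities then give
\begin{equation}\label{sob}
\|\de H\|_\infty+\|\de(\dk H)\|_4\les\nn H+\mu\tau\ve,\qquad H=\Ga,\ \psi_k .
\end{equation}
Use $\de(H_1H_2)=H_1\,\de H_2+\de H_1\,(H_2)_K$ and H\"older's inequality in the forms $L^\infty\times L^2$ and $L^4\times L^4$. For $i+j\le2$, with at most one $Z_3$ in total, we obtain
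\begin{equation}\label{prod}
\|\de(\dk^iP)\|_2\les\nn\Ga+\mu\ve,\qquad \|\de(\dk^iP\cdot\dk^j\psi_k)\|_2\les n_k+\mu\ve .
\end{equation}
In the first bound only the arguments of $P$ count. The order of $Z$ and $Z_3$ is immaterial by \eqref{Zcomm}.

Two coefficients need a further remark. First, $Z\Om=P$ implies $ZZ_3\Om=Z_3P+\tau P$. Hence
\begin{equation}\label{Om}
\|\de(\dk\Om)\|_\infty+\|\de(Z\dk\Om)\|_4\les\ve .
\end{equation}
Second, apply Lemma \ref{trace} to $U^{\frac{s-1}2}\tau^{d_{k-1}}\de(Z^{\le1}\psi_k)$ on a whole cone $\Cb_\ub$, with $u_1=-\ub$. For $J=\{U/4\le|u|\le4U\}$, Theorem M0 and the definition of $\E$ give
\begin{equation}\label{sup}
\sup_{J\times\mathbb S^2}|\de\psi_k|+\|\de(Z\psi_k)\|_{4,J}\les\tau^{-d_{k-1}}\ve,\qquad 1\le k\le4 .
\end{equation}
As $d_1<1$, the coefficient $\tau\psi_2$ in $[Z,Z]$, with at most one $Z$ derivative, obeys the same bounds as $P$.

\subsection{Estimates for the Bianchi pairs}
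Fix $k\le3$ and a word $Z^I$. Put $\phi_1=\de(Z^I\psi_k)$ and $\phi_2=\de(Z^I\psi_{k+1})$.

\begin{lemma}\label{commuted}
We have
\[
Z_3\phi_1=(3-k)\phi_1+2\Om^2r\DD\phi_2+E_1,\qquad Z_4\phi_2=-r\DD^*\phi_1+E_2,
\]
where
\[
\|E_1\|_2\les\tau n_k+n_{k+1}+n_{k+2}+\mu\ve,\qquad \|E_2\|_2\les n_{k+1}+n_k+\tau n_{k-1}+\mu\ve .
\]
\end{lemma}
\begin{proof}
Apply $Z^I$ to \eqref{B3} and \eqref{B4}, commute by \eqref{Zcomm}, and replace the term $P_0Z_4\psi_{k+1}$ using \eqref{B4}. Commutators with $Z_3$ carry a factor $\tau$. Each error is a product as in \eqref{prod}, a product containing $\tau\psi_2$, or one of
\[
\dk\Om^2\cdot\dk(r\DD\psi_{k+1}),\qquad Z\dk\Om^2\cdot r\DD\psi_{k+1},\qquad \dk\Om^2\cdot r\DD\psi_{k+1}.
\]
No term contains $Z_3$ twice. Subtract the same identity in Kerr, and use \eqref{prod}, \eqref{Om} and \eqref{sup}. The differences of the principal operators act on Kerr tensors and contribute $O(\mu\ve)$ by \eqref{opdiff}.
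\end{proof}

\begin{proof}[Proof of Theorem M1]
For a constant $\Lambda$ to be chosen, let $W=U^{s-2}\tau^{2d_k}e^{\Lambda\sqrt\tau}$ and
\[
\J=W\Big(\tau^2|\phi_1|^2\Nb+4\Om^2|\phi_2|^2N-4\Om^2\tau\langle\phi_1,c^A\phi_2\rangle e_A\Big).
\]
We take divergences with respect to $r^{-2}d\ga\,du\,d\ub$. The terms with $\DD$ and $\DD^*$ cancel. By \eqref{time} and $s+2d_k\ge2(3-k)$,
\[
Z_3\log(W\tau^2)\le-2(3-k)+C\tau-\frac\Lambda6\sqrt\tau,\qquad Z_4\log W\le-\frac\Lambda{4\sqrt\tau}.
\]
The first inequality absorbs the term $(3-k)\phi_1$.

Next, $\Div\Nb=O(\tau/U)$, $\Div N$ and $N\Om$ are $O(\tau^2/U)$, and $Z\Om=O(1)$. These produce terms bounded by
\[
CW\tau^2U^{-1}\big(\tau|\phi_1|^2+|\phi_2|^2+|\phi_1||\phi_2|\big).
\]
Therefore, with $C$ independent of $\Lambda$,
\begin{equation}\label{div}
\Div\J\le\frac{W\tau^2}U\Big[\Big(C-\frac\Lambda{10}\Big)\Big(\sqrt\tau|\phi_1|^2+\frac{|\phi_2|^2}{\sqrt\tau}\Big)+\frac{|E_1|^2}{\sqrt\tau}+\sqrt\tau|E_2|^2\Big].
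\end{equation}

Let $\mathcal B=\sum_{k\le3}\tau^{2d_k}(\sqrt\tau\,n_k^2+n_{k+1}^2/\sqrt\tau)$. Lemma \ref{commuted} and the last inequalities in \eqref{dk} give
\[
\tau^{2d_k}\big(\tau^{-\frac12}\|E_1\|_2^2+\tau^{\frac12}\|E_2\|_2^2\big)\les\mathcal B+\tau^{-\frac12}\mu^2\ve^2 .
\]
Sum \eqref{div} over $k$ and $I$, integrate on $S$, and fix $\Lambda$ so large that $\mathcal B$ has a negative coefficient. Since $\int\tau^{3/2}d\ub\les U$, the remaining term satisfies
\[
\iint U^{s-3}\tau^{\frac32}\mu^2\ve^2\,du\,d\ub\les M^2(\ep_0+\E+\G)^2\int_1^\infty U^{-3}dU .
\]
Apply the divergence theorem on $\VV_T\cap\{u\le u_1,\ \ub\le\ub_1\}$. The flux through $u+\ub=T$ is nonnegative, and the initial flux is $O(\ep_0^2)$ by Theorem M0. We obtain
\begin{equation}\label{energy}
\E^2+\iint U^{s-3}\tau^2\mathcal B\,du\,d\ub\les\ep_0^2+M^2(\E+\G)^2 .\qedhere
\end{equation}
\end{proof}

\subsection{Further estimates}
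The following bounds will be used in Section \ref{infinity}. Assume now that $\E+\G\les\ep_0$ on $\MM$, so that $\ve\sim\ep_0U^{-\frac{s-1}2}$. For a fixed dyadic interval $J$ as in \eqref{sup}, put
\[
N_k(\ub)=\sup_{J\times\mathbb S^2}|\de\psi_k|+\|\de(Z\psi_k)\|_{4,J}+\|\de(Z_3\psi_k)\|_{4,J},
\]
omitting the last term for $k=4$.

\begin{proposition}\label{further}
We have
\begin{gather}
\tau^{d_{k-1}}N_k\les\ve\quad(k\ge1),\qquad\int\tau^{2d_k}N_k^2\,d\tau\les\ve^2\quad(k\le3),\label{Nk}\\
\|\de\psi_k\|_{4,J}+\|\de(Z\psi_k)\|_2\les\ve h_k,\label{peel}\\
|\de\Ga|+\|\de(Z\Ga)\|_{4,J}+|\de Z_3(\Ga_\hchb,\Ga_{\tr\chib},\Ga_\etab,\Ga_\om)|\les\ve .\label{GaJ}
\end{gather}
For $\Ga_\om$, \eqref{GaJ} holds with $\ve\tau^\nu$ on the right.
\end{proposition}
\begin{proof}
The first part of \eqref{Nk} is \eqref{sup}, with $Z_3\psi_k$ read off from \eqref{B3}. For the second, apply Lemma \ref{trace} with $u_1$ the upper endpoint of $J$, integrate in $\ub$, and use the outgoing fluxes in $\E$; again $Z_3\psi_k$ is given by \eqref{B3}. The bound \eqref{GaJ} follows from \eqref{sob}, Lemma \ref{trace}, \eqref{in} and \eqref{sup}.

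For $k=4$, \eqref{peel} is contained in \eqref{sup}. For $k\le3$, regard \eqref{B3} and its $Z$ derivative as transport equations. Lemma \ref{evol} bounds $U^{3-k}$ times the left side of \eqref{peel} by
\[
\ep_0\ub^{\frac{7-2k-s}2}+\int_U^\ub t^{2-k}(n_{k+1}+n_{k+2}+\mu\ve)\,dt .
\]
By Cauchy--Schwarz and the ingoing fluxes, the integral is at most
\[
C\ep_0\Big(\int_U^\ub t^{6-2k-s}(t/r)^{-2d_k}dt\Big)^{\frac12}.
\]
Both contributions are $\les U^{3-k}\ve h_k$.
\end{proof}

\section{Ricci coefficients estimates (Theorem M2)}\label{ricci}
Put $\ep_1=\ep_0+\E+M\G$ and $\ve_1=\ep_1U^{-\frac{s-1}2}$, so that $\mu\ve\le\ve_1$. Cauchy--Schwarz, \eqref{dk} and $2\nu<s-3$ give, along $C_u$ and $\Cb_\ub$ respectively,
\begin{equation}\label{sources}
\int\tau(n_0+n_1)\,d\tau\les\ve_1,\qquad
\int_U^\ub n_4\frac{dt}t+\frac1U\int_U^\ub n_3\,dt+\frac1{U\tau^\nu}\int_U^\ub\frac trn_2\,dt\les\ve_1 .
\end{equation}

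\subsection{Estimate for $\Ga$}
Let $g_1(y)$ and $g_2(y)$ be the suprema, over the spheres of $\VV_T$ with $\tau\ge y$, of
\[
U^{\frac{s-1}2}\big(\nn{\Ga_\Om,\Ga_\eta,\Ga_\chi,\Ga_\hchb}+\tau^{-\nu}\nn{\Ga_\om}\big)\qquad\text{and}\qquad U^{\frac{s-1}2}\nn{\Ga_{\tr\chib},\Ga_\etab}.
\]
Put $\mathcal I(y)=\int_y^2(g_1+g_2)(z)\,z^{\nu-1}dz$. By \eqref{time}, $\tau$ is larger in the past of a sphere, along both cones.

Apply $Z^I$ to \eqref{out} and \eqref{in}, commute as in Lemma \ref{commuted}, and subtract the Kerr identities. By \eqref{prod}, the sources obey the following bounds in $L^2(S)$. The number $j$ is the one in Lemma \ref{evol}.
\[
\begin{array}{l|l|l}
\text{unknown}&\text{operator}&\text{source}\\\hline
\Ga_\Om,\Ga_\eta,\Ga_\chi&Z_4&\nn\Ga+\tau^{-1}\nn{\Ga_\om}+\tau(n_0+n_1)+\ve_1\\
\Ga_\hchb&Z_3,\ j=0&\tau\nn\Ga+n_4+\ve_1\\
\Ga_\om&Z_3,\ j=1&\tau(\nn\Ga+n_2+\ve_1)\\
\Ga_{\tr\chib},\Ga_\etab&Z_3,\ j=1&\tau\nn\Ga+\nn{\Ga_\Om,\Ga_\eta,\Ga_\hchb}+n_3+\ve_1
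\end{array}
\]
Integrate using Theorem M0 and \eqref{sources}. Along $\Cb_\ub$ we have $dt/t\sim d\tau/\tau$, and $\int_U^\infty t^{-\frac{s-1}2}dt\les U^{\frac{3-s}2}$.

The first two lines give $\ep_1+\mathcal I$ for the corresponding part of $g_1$. So does the third, because
\[
U^{\frac{s-3}2}\tau^{-\nu}\int_U^\ub\frac tr\,t^{-\frac{s-1}2}(g_1+g_2)\,dt\les\int_U^\ub\Big(\frac Ut\Big)^{\frac{s-3}2-\nu}\Big(\frac tr\Big)^{1-\nu}(g_1+g_2)\frac{dt}t\les\mathcal I(\tau).
\]
Together with the last line, this yields
\[
g_1\les\ep_1+\mathcal I,\qquad g_2\les\ep_1+g_1+\mathcal I .
\]
Since $z^{\nu-1}$ is integrable at $0$, Gronwall's inequality gives $g_1+g_2\les\ep_1$.

\subsection{Estimate for $\mk$}
By \eqref{comm} and $\Nb\vt=0$,
\begin{equation}\label{eb}
Z_3\e=\tau P\e,\qquad Z_3(rb)=\tau P\cdot(rb,\e).
\end{equation}
Let $\mathcal K$ be the curvature form of the horizontal connection. Since $\A(\pr_u)=0$, we have $\pr_u\A(X)=\de\big(\mathcal K(\pr_u,X)\big)$ for $X=\pr_\vt,\pr_\ub$. By \eqref{comm},
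\[
U\mathcal K(\pr_u,re_A)=\tau P\cdot(1,\psi_3),\qquad Ur\,\mathcal K(\pr_u,N)=\tau^2P\cdot(1,\psi_2).
\]
The fields $\pr_\vt$ and $\pr_\ub$ are expressed in terms of $re_A$ and $N$ through $\e$ and $b$. Hence $H=(\de\e,r\de b,\A(\pr_\vt),r\A(\pr_\ub))$ satisfies
\[
|Z_3H|\les\tau\big(|H|+\ve_1+n_3+\tau n_2\big).
\]
Gronwall's inequality, Theorem M0 and \eqref{sources} give $|H|\les r^{-1}U\ve_1$, that is, $\mk\les\ve_1$. Theorem M2 follows.\qed

\section{Initialization and extension (Theorems M0 and M3)}\label{init}
\subsection{Control of the initial data (Theorem M0)}
On $\Si_0$ we have $\tau\sim1$ and $\vt=x$. Thus $\Phi$ agrees there with the map that defines the checked quantities. Put $\ve_0=\ep_0U^{-\frac{s-1}2}$, and scale each sphere to unit size.

The operators $r\nab,r\nab_3,r\nab_4$ differ from their Kerr counterparts by first order operators. The coefficients of these are controlled by $\check\Om$, $(r\nab)^{\le1}(\check\ga,\check\bu)$, $r\check\chi$ and $r\check\chib$, so they are $O(\ve_0)$ in $W^{1,4}(S)\subset L^\infty(S)$. The isometry between the horizontal bundles is the identity up to $O(\ve_0)$ in $W^{2,4}(S)$, and the same coefficients control its derivative along $\Si_0$. This bounds $\de(Z\e)$. It also bounds $\mk$, since $b=-\bu$ and $\A(\pr_\ub)=\A(\pr_\ub-\pr_u)$ on $\Si_0$.

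The outer derivative of each word of length two is angular. Hence $\de(Z^IH)$ and $Z^I\check H$ differ in $L^2(S)$ by $O(\ve_0)$ times the size of the Kerr tensor. The powers of $2\Om$ relating the two frames are harmless, because $\Nb\log\Om=-2\Om\omb$ in the symmetric frame and $\check\omb$ is controlled in $W^{2,4}(S)$.

The integral bound for $n_k$ now follows from $\Rk_{(0)}\le\ep_0$ and $\int U^{s-2}\mu^2\ve_0^2\,dU\les\ep_0^2$. The $L^4$ bounds for $\psi_k$ follow from the trace embedding of $H^1(\Si_0)$ into $L^4(S)$ on dyadic annuli.

The angular derivatives of $\Ga$ are controlled by $\OO_{(0)}$. It remains to bound $\de(Z_3\Ga)$ in $H^1(S)$. For $\Om$ this is the bound on $\omb$. For $\chib,\etab,\om,\chi$ use the four $\nab_3$ equations in \eqref{structure}, and for $\eta$ use $\eta=2\nab\log\Om-\etab$. These expressions need at most two angular derivatives of the Ricci coefficients and one of the curvature.\qed

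\subsection{Extension argument (Theorem M3)}
This is the usual persistence of regularity. The region is bounded, so we ignore weights and do not subtract Kerr.

Commute the equations of Lemma \ref{normalized} with $Z^n$, $n\ge3$. Let $E_n$ be the fluxes of $\psi$ in $H^n(S)$, and let $G_n=\sup_S(1+\|\Ga\|_{H^n}+\|\psi_2\|_{H^{n-1}})$. By the Gagliardo--Nirenberg inequalities on $S$ and \eqref{sup}, each error term is bounded in $L^2(S)$ by
\[
C\big(\|\psi\|_{H^n}+G_n(1+\|\psi\|_{H^2})\big).
\]
In the transport equations for $\Ga$, and in \eqref{B3} for $\psi_2$, the curvature components that occur have a flux along the direction of integration. On a coordinate square of side $\ell$ in $(u,\ub)$, the energy and transport estimates therefore give
\[
E_n+G_n\le C(\text{norms on the past boundary})+C\sqrt\ell\,(E_n+G_n).
\]
Here $C$ does not depend on the square, and finitely many small squares cover the region. So all angular derivatives are bounded; for $\psi$, integrate \eqref{B3} and \eqref{B4}.

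Now induct on the number of factors $Z_3,Z_4$. The new derivatives solve a linear system of the same form, whose coefficients and sources have already been bounded with all angular derivatives. Hence they are bounded too, and by \eqref{eb} so are all derivatives of the metric.

The solution thus extends smoothly to the spacelike slice $u+\ub=T$. Local existence \cite{CB} and finite speed of propagation extend it to a neighborhood of this slice in its domain of dependence. There $u,\ub,\vt$ continue smoothly for a short time.\qed

\section{Normalization at null infinity (Theorem M4)}\label{infinity}
We now have $\E+\G\les\ep_0$ on $\MM$, and we put $\ve=\ep_0U^{-\frac{s-1}2}$. We will send null geodesics to the past from a distant cone $\Cb_*=\Cb_{\ub_*}$, and let $\ub_*\to\infty$. For finite $\ub_*$ these geodesics are allowed to twist, which avoids a loss of derivatives on $\Cb_*$.

\subsection{Null frame transformation}
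For a horizontal $1$--form $f$, let
\[
e_3'=e_3,\qquad e_A'=e_A+\tfrac12f_Ae_3,\qquad e_4'=e_4+f^Ae_A+\tfrac14|f|^2e_3,\qquad F=f/\tau .
\]
We identify horizontal tensors through $e_A\mapsto e_A'$. Since $\chib,2\etab,-4\om$ are components of the symmetric tensor $\D e_3$,
\begin{equation}\label{tensorial}
\chib'=\chib,\qquad \etab'=\etab+\tfrac12\chib\cdot f,\qquad \om'=\om-f\cdot\etab-\tfrac14\chib(f,f).
\end{equation}
Put $\Theta_X=\g(\D_Xe_4,e_{\cdot})$ and $\underline\Theta_X=\g(\D_Xe_3,e_\cdot)$. Direct differentiation gives
\begin{equation}\label{Theta}
\begin{aligned}
\g(\D_Xe_4',e'_\cdot)&=\Theta_X+\nab_Xf+\tfrac12\g(\D_Xe_4,e_3)f+\tfrac14|f|^2\underline\Theta_X-\tfrac12(f\cdot\underline\Theta_X)f,\\
\g(\D_Xe_1',e_2')&=\g(\D_Xe_1,e_2)+\tfrac12f\wedge\underline\Theta_X .
\end{aligned}
\end{equation}
In particular $\eta'=\eta+\frac12\nab_3f$. The curvature transforms by
\begin{equation}\label{psi'}
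\psi_k'=\psi_k+\sum_{j=1}^{4-k}F^{\otimes j}*\psi_{k+j}.
\end{equation}
Below we define $f$ and three functions $\la,\uh,\xh$. In the notation $\de$, their Kerr values are by convention $0$, $(2\Om_K^2)^{-1}$, $u$ and $x$.

\subsection{Control of the last slice}
Take $\ub_*\ge M^2/\ep_0$, and put
\[
\ve_*=\ve+\frac{M^2}{U\ub_*}\le2\ep_0,\qquad \kappa_*=\ep_0\ub_*^{-\nu}+\frac{M^2}{\ub_*}.
\]
On $\Cb_*$ we prescribe
\[
\eta'=0,\qquad e_3\uh=\la=(2\Om_K^2)^{-1},\qquad \xh=\vt,
\]
with $f=0$ and $\uh=u$ on $\Cb_*\cap\Si_0$.

\begin{lemma}\label{last}
On $\Cb_*$,
\begin{gather*}
|F|+|\de\Ga_\chi'|+|\de(Z_3\Ga_\chi')|+\|\de(Z\Ga_\chi')\|_{4,J}\les\ve_*,\qquad \|\de(Z\e)\|_{4,J}\les\ve\tau,\\
|\uh-u|\les U\ve,\qquad r|\nab'\uh|\les\kappa_* .
\end{gather*}
\end{lemma}
\begin{proof}
We use Lemma \ref{evol} and
\[
\int_U^{\ub_*}(\ve+M^2\ub_*^{-2})\,dt\les U\ve_*,\qquad \tau\ve_*\les\ve+M^2\ub_*^{-2}.
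\]
The condition $\eta'=0$ reads $Z_3F=F+\tau P_0F-4\Om^2\Ga_\eta$. By \eqref{kerr} and \eqref{GaJ}, $|\Ga_\eta|+\|Z\Ga_\eta\|_4\les\ve+M^2\ub_*^{-2}$. Hence $|F|+\|ZF\|_{4,J}\les\ve_*$.

Because $\eta'=0$, the last equation in \eqref{structure} contains no angular derivative. It becomes
\[
Z_3\Ga_\chi'=\Ga_\chi'+\tau P\Ga_\chi'+P+\tau P\psi_2' .
\]
Kerr satisfies the same equation up to an error $O(M^2\ub_*^{-2})$. By \eqref{psi'}, \eqref{sup} and \eqref{GaJ}, the source in the difference equation is $O(\ve+M^2\ub_*^{-2})$. This holds pointwise, and in $L^4(S)$ after one commutation with $Z$. The bounds for $\Ga'_\chi$ follow. The bound for $Z\e$ follows in the same way from \eqref{eb}.

Next, $\pr_u(\uh-u)=\Om^2/\Om_K^2-1=O(\ve)$. Finally, \eqref{comm} gives
\[
\nab_3\nab'\uh+\chib\cdot\nab'\uh=\la\etab'+\nab'\la .
\]
By \eqref{kerr} and \eqref{tensorial}, $r$ times the right side is $O(\tau\ve+M^2\ub_*^{-2})$. Its integral along the generators is $O(\kappa_*)$, since $2\nu<s-3$.
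\end{proof}

\subsection{Estimates along the outgoing geodesics}
We extend to the region $\mathcal W=\{-\ub\le u\le-1-\ep_0/\ub,\ \ub\le\ub_*\}$ by
\[
\xi'=0,\qquad e_4'\uh=0,\qquad e_4'\xh=0,\qquad e_4'\la=2\om'\la .
\]
The primed frame is then admissible. By \eqref{Theta}, $\xi'=0$ is a first order quasilinear system for $f$ whose only characteristic direction is $e_4'$. Its smooth solution continues toward smaller $\ub$ as long as $f$ and its first derivatives stay bounded and no characteristic enters through the lateral boundary of $\mathcal W$.

Each characteristic will stay in one dyadic interval $J$. We therefore \emph{freeze the weights}: in all normalizations, $U$ is now a constant and $r$ means $r(-U,\ub)$. Then $\tau$ depends only on $\ub$, and $Z_4'\tau\sim-1$. The earlier bounds for differences are unaffected. The Kerr values of $\Ga$ are bounded, and by \eqref{kerr} the Kerr value of $Z_3\Ga_\om$ is now $O(\tau)$.

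Put $Z'=r\nab'$, $Z_3'=U\nab_3$ and $Z_4'=r^2U^{-1}\nab_4'$. Write $\dk'$ for $Z'$ or $Z_3'$. Formula \eqref{Theta} with $X=e_4',e_A',e_3$ gives
\begin{gather}
Z_4'F=PF,\qquad Z'F=\Ga_\chi'-\Ga_\chi+PF,\qquad Z_3'F=2(\Ga_\eta'-\Ga_\eta),\label{F}\\
Z'=Z+\tfrac12FZ_3'+\tau PF,\qquad Z_4'=Z_4+F\cdot Z+\tfrac14|F|^2Z_3'+\tau PF,\label{Z'}
\end{gather}
where $P=P(\Ga,F)$, and the last terms in \eqref{Z'} vanish on scalars.

The first equation in \eqref{F} gives $|F|\les\ve_*$ along each characteristic. Consequently $0\le du/d\ub\les\ve_*^2\tau^2$ along it. So it stays in $J$, and toward the past it can only leave $\mathcal W$. By \eqref{opdiff} and \eqref{Z'}, the operators $\dk',Z_4'$ differ from their Kerr values by $O(\ve_*)$ when acting on Kerr tensors.

Our unknowns and the known coefficients are
\[
Y=(\Ga_\chi',\ \Ga_\eta',\ \la,\ Z'\xh,\ Z_3'\xh),\qquad A=(\Ga_\etab',\ \Ga_\om').
\]
By \eqref{structure} and \eqref{comm}, with $P=P(Y,A)$ and $\varphi=\xh$ or $\uh$,
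\begin{equation}\label{Y}
\begin{gathered}
Z_4'\Ga_\chi'=P+\tau^{-1}(P_0-2\Ga_\om')\ga-\sqrt2\,\tau\psi_0',\qquad Z_4'\Ga_\eta'=P-\tau\psi_1',\qquad Z_4'\la=2\Ga_\om'\la,\\
Z_4'Z'\varphi=PZ'\varphi,\qquad Z_4'Z_3'\varphi=2\Ga_\om'Z_3'\varphi+2(\tau\Ga_\etab'-\Ga_\eta')\cdot Z'\varphi,\\
[Z_4',\dk']=P\dk'+(P+\tau\psi_1'+\tau\psi_2')* .
\end{gathered}
\end{equation}
Let $\widehat S$ denote a level set of $(\uh,\ub)$ in $\mathcal W$, and assign the exponents $j=0,1,1,1,2$ to the five entries of $Y$.

\begin{proposition}\label{Yprop}
For large $\ub_*$ the solution exists on $\mathcal W$, and
\[
|\de Y|+\|\de(\dk'Y)\|_{L^4(\widehat S,d\xh)}\les\ve_*\tau^j,\qquad |Z'\uh|+|e_3\uh-\la|\les\kappa_* .
\]
Moreover $|\uh-u|\les U\ve_*$ and $|\xh-x\circ\Phi|\les\ve_*\tau$.
\end{proposition}
\begin{proof}
\emph{Step 1. The last slice.} On $\Cb_*$ the bounds for $\Ga_\chi'$ and $Z'\xh=\e$ follow from Lemma \ref{last}, \eqref{eb}, \eqref{Z'} and the bound on $\mk$. The entries $\Ga_\eta'$ and $Z_3'\xh$ vanish there. Their Kerr values are $O(M^2/r^2)=O(\ve_*\tau)$ and $O(UM^2/r^3)=O(\ve_*\tau^2)$, and $x-\vt=O(\ve_*\tau)$ in Kerr. Finally $\de\la=0$ and $\de(\dk'\la)=(\dk'-\dk_K')\la_K=O(\ve_*\tau)$.

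\emph{Step 2. Pointwise bounds.} By \eqref{tensorial} and \eqref{GaJ}, $|\de A|\les\ve_*$ and $|\de\Ga_\om'|\les\ve_*\tau^\nu$. By \eqref{Nk} and \eqref{dk},
\begin{equation}\label{integrable}
\int\tau N_0\,d\tau\les\ve,\qquad \int_0^\tau yN_1\,dy\les\ve\tau,\qquad \tau N_2+N_3+N_4\les\ve .
\end{equation}
Subtract the Kerr equations from \eqref{Y}. As long as $|\de Y|\le1$,
\[
|Z_4'\de Y|\les|\de Y|+\ve_*\tau^{\nu-1}+\tau(N_0+N_1).
\]
Gronwall's inequality from $\Cb_*$ gives $|\de Y|\les\ve_*$. By \eqref{F}, $|\dk'F|\les\ve_*$, so the solution exists on $\mathcal W$.

The equations for the last four entries of $Y$ contain neither $\tau^{-1}$ nor $\psi_0'$. Their right sides have differences $O(\ve_*+\tau N_1)$, and integration gives $O(\ve_*\tau)$. In the equation for $Z_3'\xh$, the factors $Z_3'\xh$, $\tau\Ga_\etab'$ and $\Ga_\eta'$ have Kerr values $O(\tau)$ and differences $O(\ve_*\tau)$. One more integration gives $O(\ve_*\tau^2)$.

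The bounds for $Z'\uh$ and $e_3\uh-\la$ follow from \eqref{Y} and Lemma \ref{last}. The last two claims follow from $Z_4'u=O(U\ve_*^2)$ and $Z_4'(x\circ\Phi)=O(\ve_*)$.

For large $\ub_*$ we have $e_3\uh\sim1$, so $\widehat S$ meets each generator of $\Cb_\ub$ at most once. On $\widehat S$ the measures $d\xh$ and $d\vt$ are comparable, by the bounds on $\dk'\xh$ and $Z'\uh$. Hence
\begin{equation}\label{section}
\|H\|_{L^4(\widehat S,d\xh)}\les\|H\|_{4,J}.
\end{equation}

\emph{Step 3. Derivatives of the sources.} By \eqref{tensorial}, \eqref{GaJ}, \eqref{Z'} and $|\dk'F|\les\ve_*$,
\begin{equation}\label{Aprime}
\|\de(\dk'A)\|_{4,J}+\|\de\dk'(\Ga_\hchb,\Ga_{\tr\chib})\|_{4,J}\les\ve_*,\qquad \|\de(\dk'\Ga_\om')\|_{4,J}\les\ve_*\tau^\nu .
\end{equation}
By \eqref{psi'} and \eqref{Z'}, for $k\le3$ or $\dk'=Z'$,
\begin{equation}\label{dpsi}
\de(\dk'\psi_k')=Q(F)Z_3'\psi_4+O\Big(\sum_{i\ge k}|\de(Z^{\le1}\psi_i)|+\sum_{k\le i\le3}|\de(Z_3\psi_i)|+\mu\ve_*\Big).
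\end{equation}
Here $Q$ is homogeneous, of degree $4-k$ if $\dk'=Z_3'$ and $5-k$ if $\dk'=Z'$. The last term is controlled by the $N_i$.

The first term is not, because $Z_3\psi_4$ has no $L^4$ bound. It is, however, a total derivative up to acceptable errors. Indeed, \eqref{Z'} gives
\[
\tfrac14|F|^2Z_3'\psi_4=Z_4'\psi_4-Z_4\psi_4-F\cdot Z\psi_4+\tau PF\psi_4,
\]
and $|\psi_4|+\|(Z_4\psi_4,Z\psi_4)\|_{4,J}\les1$ by \eqref{B4} and \eqref{sup}. In \eqref{Y} only $k=0,1$ are differentiated, so $Q$ has degree at least three. Along a characteristic, $F$ vanishes identically or never, and $|Z_4'F|\les|F|$. Thus $|F|^{-2}Q(F)$ and its $Z_4'$ derivative are $O(\ve_*)$. With $B=4\tau|F|^{-2}Q(F)\psi_4$, we get
\[
|B|\les\ve_*\tau,\qquad \|\tau Q(F)Z_3'\psi_4-Z_4'B\|_{4,J}\les\ve_* .
\]

\emph{Step 4. Derivatives of $Y$.} Commute \eqref{Y} with $\dk'$ and subtract Kerr. By Steps 2 and 3, with $B$ a combination of terms as above,
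\[
\big|Z_4'\big(\de(\dk'Y)-B\big)\big|\les|\de(\dk'Y)|+H,\qquad \|H\|_{4,J}\les\ve_*\tau^{\nu-1}+\tau(N_0+N_1).
\]
Apply Gronwall's inequality along each characteristic. Then take the $L^4(d\xh)$ norm at fixed $\uh$, using Minkowski's inequality, \eqref{section} and \eqref{integrable}. This gives the bound $\ve_*$. The factors $\tau$ and $\tau^2$ follow by the same two further integrations as in Step 2, since $B=O(\ve_*\tau)$ and $B$ is absent from the equations for $\la$ and $\xh$.
\end{proof}

\subsection{The limit foliation}
On compact sets, $Y$ is bounded in $W^{1,4}$ of each three-dimensional cone $\Cb_\ub$, and is Lipschitz along the characteristics, uniformly in $\ub_*$. By Morrey's inequality it is equicontinuous. Let $\ub_*\to\infty$ along a subsequence. Then $Y$ converges locally uniformly, and by \eqref{F} and Proposition \ref{Yprop}, $f,\uh,\xh$ converge in $C^1_{\rm loc}$. The bounds persist with $\ve_*=\ve$, those for derivatives by weak lower semicontinuity.

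Since $\kappa_*\to0$, the limit satisfies
\[
e_4'\uh=e_A'\uh=0,\qquad e_3\uh=\la .
\]
Hence $\uh$ is optical, and the primed frame is the affine frame of $(\uh,\ub)$. The functions $\xh$ are $C^1$--close to $\vt$ on complete spheres and constant along $e_4'$, so they are angular coordinates. The new metric components are
\begin{equation}\label{newmetric}
\Om^{-2}=2\la,\qquad \ga^{AB}=\nab'\xh^A\cdot\nab'\xh^B,\qquad \bu^A=\la^{-1}e_3\xh^A .
\end{equation}

As $|\uh-u|\les U\ve$, the set $\{\uh\le-1-C\ep_0\}$ does not meet the upper boundary of $\mathcal W$. On its outgoing cones $\ub$ tends to infinity along each generator. The geodesic field $-\grad\uh$ satisfies $-\grad\uh(\ub)=\la\sim1$, so these cones are complete. This is conclusion 1.

\subsection{End of the proof of Theorem M4}
\emph{From $\de H$ to $\check H$.} The coordinate components of a tensor are obtained from its frame components through the matrix $Z'\xh$. The Christoffel symbols of $\ga$ are obtained from $Z'Z'\xh$. Both differ from Kerr by $O(\ve\tau)$, the first pointwise and the second in $L^4(\widehat S)$. Moving the point at which Kerr is evaluated from $\Phi$ to $(\uh,\ub,\xh)$ also costs a factor $\ve\tau$, by \eqref{kerr} and Proposition \ref{Yprop}. Therefore
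\begin{equation}\label{convert}
|(r\nab')^{\le1}\check H|\les|\de H|+|\de(Z'H)|+\mathfrak e\,[H],\qquad \|\mathfrak e\|_{L^4(\widehat S)}\les\ve\tau,
\end{equation}
where $[H]$ is the size given by \eqref{kerr} for the Kerr tensor and its weighted derivatives. Without the derivative, $\mathfrak e$ may be replaced by $\ve\tau$.

\smallskip\noindent\emph{The norm $\OO$.} We need the size $\ve\tau^2/U$ for $\check\Ga_g$ and $\ve\tau/U$ for $\check\Ga_b$. In the symmetric frame of the new foliation, the quantities $\Om\chi,\Om\chib,\Om\om,\Om\omb$ equal
\[
\tfrac12\chi',\qquad \la^{-1}\chib,\qquad \tfrac14\om',\qquad \tfrac14\la^{-2}e_3\la .
\]
Proposition \ref{Yprop}, \eqref{Aprime}, \eqref{newmetric} and \eqref{convert} give all the required bounds except those for $\nab^2\check\Om$ and $\nab\wc{\Om\omb}$.

For these, put $\Xi=\Ga_\eta'+\tau\Ga_\etab'$. In a double null foliation $Z'\log\la=-\Xi$, and \eqref{comm} gives
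\[
Z'Z'\log\la=-Z'\Xi,\qquad Z'Z_3'\log\la=-Z_3'\Xi-\Xi\,Z_3'\log\la-U\chib\cdot\Xi .
\]
Both right sides have differences $O(\ve\tau)$ in $L^4(\widehat S)$, as required.

The Christoffel symbols are expressed through quantities already estimated. In the symmetric frame $\mathsf J=\Om\chi$, and $\mathsf L$ is the Christoffel symbol of $\ga$ plus $\bu\otimes\chi/2\Om$. The symbol $\underline{\mathsf J}$ is $\Om\chib$ plus terms linear in $\bu$ or $\pr_x\bu$, whose coefficients involve only the metric, $\pr_x\ga$, $\chi$, $\eta$ and $\etab$.

These bounds hold at first on almost every sphere. All Ricci coefficients are continuous; for $\omb$, integrate from infinity the equation for $e_4'(e_3\log\la)$ given by \eqref{structure} and \eqref{comm}. By lower semicontinuity the bounds hold on every sphere, and $\OO\les\ep_0$.

\smallskip\noindent\emph{The norm $\RR$.} The powers of $2\Om$ relating the two frames are harmless, since $\de\la$ and $\de(Z'\la)$ are $O(\ve\tau)$ pointwise. By \eqref{psi'}, \eqref{dpsi} and \eqref{convert}, the normalized form of $|(r\nab')^{\le1}\check\Psi_k|$ is bounded by
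\begin{equation}\label{final}
\sum_{i\ge k}|\de(Z^{\le1}\psi_i)|+\sum_{k\le i\le3}|\de(Z_3\psi_i)|+|F||\de(Z_3\psi_4)|+\mu(\ve+\mathfrak e).
\end{equation}
Without the derivative, only $\sum_{i\ge k}|\de\psi_i|+\mu\ve$ is needed. Since $h_k$ decreases in $k$, \eqref{peel} and \eqref{section} give $\RR_S\les\ep_0$.

The ingoing fluxes of \eqref{final} are bounded by $\E$, because $d_k$ decreases in $k$ and $\int U^{s-2}\mu^2\ve^2dU\les\ep_0^2$.

On a new outgoing cone, \eqref{Nk} and \eqref{section} bound the fluxes of all terms but $|F||\de(Z_3\psi_4)|$. For this one, take the current $\J$ with $k=3$ and $Z^I=Z_3$, in the unfrozen weights. Since $e_4\uh=\frac14|f|^2\la$ and $e_A\uh=-\frac12f_A\la$,
\[
\J\uh=2\Om^2\la W\tau^2\big|\de(Z_3\psi_3)+\tfrac12F_Ac^A\de(Z_3\psi_4)\big|^2,
\]
with $\Om$ the forward lapse. By \eqref{div} and \eqref{energy}, the positive part of $\Div\J$ has integral $O(\ep_0^2)$. The divergence theorem on $\{\uh\le u_1,\ \ub\le\ub_1\}$ therefore bounds the flux of $\J$ through $\{\uh=u_1\}$. The flux of $\de(Z_3\psi_3)$ is already controlled, so that of $|F||\de(Z_3\psi_4)|$ is too. Thus $\RR_C\les\ep_0$.

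Finally take $k=0$ in \eqref{final}. By \eqref{peel}, \eqref{B3} and the ingoing flux of $Z_3\psi_4$, a dyadic interval $J$ contributes at most $C\ep_0^2U^{s_0-s}\tau^{8-s_0}h_0^2$ to the integral in $\RR_\alpha$. Since $\tau^{8-s_0}h_0^2\les\tau^{1/2}$, the sum over dyadic $U\ge|u_1|$ is $O(\ep_0^2|u_1|^{s_0-s})$. Hence $\RR_\alpha\les\ep_0$, and conclusion 2 follows.\qed

\end{document}
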